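\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[A short proof of equality in the spacetime positive mass theorem]{A Short Proof of Equality in the Spacetime Positive Mass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
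Huang and Lee proved that an asymptotically flat initial data set with the dominant energy condition and $E=|P|$ has $E=|P|=0$, provided that the positive mass inequality holds for nearby data. We give a short proof, under a weaker fall-off assumption. The Hahn--Banach theorem supplies a causal lapse-shift pair. A divergence identity and the maximum principle show that this pair is parallel above and below a slab, and the energy is then seen to vanish by computing it on thin cylinders.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The purpose of this paper is to give a short proof of the following theorem, due to L.-H.~Huang and D.~Lee \cite{HL1} under a slightly stronger fall-off assumption. The terminology is recalled in Section~\ref{section:prelim}.

\begin{Theorem}\label{theorem:low}
Let $3\le n\le 7$, and let $(M^n,g,k)$ be an asymptotically flat initial data set with fall-off rate $q>n-3$. If the dominant energy condition holds and the ADM energy-momentum satisfies $E=|P|$, then $E=|P|=0$.
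\end{Theorem}

The assumption in \cite{HL1} is $q+\alpha>n-2$, where $\alpha<1$ is the H\"older exponent of the data. It implies ours, and ours is automatic for $n=3,4$. As in \cite{HL1}, the dimension is restricted only because one needs the inequality $E\ge|P|$, which for $3\le n\le7$ holds for all asymptotically flat data with the dominant energy condition \cite[Theorem 1]{EHLS}. Theorem~\ref{theorem:low} is thus a special case of Theorem~\ref{theorem:main} below.

\begin{Definition}[\cite{HL1}]
Suppose $(M,g,k)$ is asymptotically flat of type $(p,q,q_0,\alpha)$. The \emph{positive mass inequality holds near $(g,k)$} if $\bar E\ge|\bar P|$ for all data $(\bar g,\bar k)$ of that type which satisfy the dominant energy condition and are sufficiently close to $(g,k)$ in $C^{2,\alpha}_{-q}\times C^{1,\alpha}_{-1-q}$.
\end{Definition}

\begin{Theorem}\label{theorem:main}
Let $n\ge3$, and let $(M^n,g,k)$ be asymptotically flat of type $(p,q,q_0,\alpha)$ with $q>n-3$. Assume that $(g,k)$ satisfies the dominant energy condition and that the positive mass inequality holds near $(g,k)$. If $E=|P|$, then $E=|P|=0$.
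\end{Theorem}

We briefly review earlier work. The positive mass theorem goes back to R.~Schoen and S.-T.~Yau \cite{SY} and E.~Witten \cite{Witten}. For its recent extension to all dimensions, see \cite{BW, HKLZ}. That $E=|P|$ forces $E=0$ was shown for spin manifolds by R.~Beig and P.~Chru\'sciel \cite{BC} and by Chru\'sciel and D.~Maerten \cite{CM}. Huang and Lee removed the spin assumption. Developing an idea of R.~Bartnik \cite{Bartnik}, they obtain a lapse-shift pair as a Lagrange multiplier, and then adapt the asymptotic analysis of \cite{BC} to it. The further step from $E=0$ to an embedding in Minkowski space is treated in \cite{SY, Eichmair, HL2}.

Some fall-off assumption is necessary, because of the pp-wave examples in \cite{HL3, HZ2}. S.~Hirsch and Y.~Zhang gave a level set proof in dimension three \cite{HZ1}. They also proved that spin data with $E=|P|$ lie in a pp-wave, which is flat if $q+\alpha>n-3$ \cite{HZ2}. Hirsch and Huang \cite{HH} obtained the pp-wave embedding without the spin assumption, for data that are locally $C^5\times C^4$. They show that the multiplier is causal, then null, then parallel, using the improvability theorem of \cite{HL3}, a monotonicity formula, and a strong maximum principle for the length of a Killing field. We do not reprove these classification results.

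Our proof has three steps. First, we regard the dominant energy condition as an inequality constraint. The Hahn--Banach theorem then gives a multiplier $(f,X)$ that satisfies $f\ge|X|$ and $f\mu+\langle J,X\rangle=0$ from the outset. Second, we write down a vector field, built from $(f,X)$, whose divergence is a sum of squares and whose flux through thin cylinders with axis along $P$ tends to zero. It follows that $X^\perp$ is integrable, and the maximum principle on its distant leaves shows that $(f,X)$ is parallel there. Third, the Einstein tensor of $g$ then decays so fast in the direction of $X$ that its flux through the same cylinders, which computes $E$, tends to zero as well.

In comparison with \cite{HL1}, we need no Sobolev version of the positive mass inequality, no global surjectivity of the linearized constraints, no Hamiltonian, and no next-order expansion of $(f,X)$. In comparison with \cite{HH}, we need no extra regularity, no Killing development, and none of the three tools listed above. Besides the hypothesis, we use only textbook analysis.

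Several ingredients are borrowed. The use of a multiplier is from \cite{Bartnik, HL1}, and separation is the classical way to handle inequality constraints \cite{Luenberger}. Causal multipliers appear in \cite{HH}, and also in the work \cite{OAI} on equality in the Penrose inequality. Our map $\Psi$ is a variant of the modified constraint operator of J.~Corvino and Huang \cite{CH}. The ansatz in Lemma~\ref{lemma:inverse} is from \cite{CS}, and the conformal deformation in Lemma~\ref{lemma:strict} is a linear version of one used by J.~Jaracz \cite{Jaracz}. The passage from a causal Killing field to a parallel one by way of the leaves of $X^\perp$ has its model in \cite{HH}, and integration over hyperplanes orthogonal to $P$ goes back to \cite{BC}. Our divergence identity is the energy identity for the Maxwell field of a Killing vector, in the spirit of A.~Lichnerowicz's theorem on stationary spacetimes \cite{Lichnerowicz}. The formula for $E$ in terms of the Einstein tensor is well known \cite{AH, MT}. Our contribution is the observation that these two flux computations, done on thin cylinders, suffice for the theorem.

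Section~\ref{section:prelim} fixes notation. In Section~\ref{section:DEC} we linearize the positive mass inequality, and in Section~\ref{section:multiplier} we construct $(f,X)$. Theorem~\ref{theorem:main} is proved in Section~\ref{section:main}. A standard regularity lemma is recorded in the appendix.

\section{Preliminaries}\label{section:prelim}

An \emph{initial data set} is a Riemannian manifold $(M^n,g)$, $n\ge 3$, with a symmetric $2$-tensor $k$. We set
\[
\pi=k-(\tr k)g,\qquad \mu=\tfrac12\left(R_g+\tfrac1{n-1}(\tr\pi)^2-|\pi|^2\right),\qquad J=\Div\pi.
\]
The \emph{dominant energy condition} is $\mu\ge|J|$. We use $g$ to identify vectors with $1$-forms and $2$-tensors with endomorphisms, so that $(AY)_i=A_{ij}Y^j$ and $(\Div A)_i=\nabla^jA_{ij}$. We write $(Y\wedge Z)_{ij}=Y_iZ_j-Z_iY_j$ and $(Y\odot Z)_{ij}=\frac12(Y_iZ_j+Z_iY_j)$. Commas denote coordinate derivatives.

The spaces $C^{m,\alpha}_{-\beta}$ and $W^{m,p}_{-\beta}$ are the usual weighted spaces of tensors that fall off like $|x|^{-\beta}$, each derivative gaining one power. As in \cite{HL1}, we take $C^{m,\alpha}_{-\beta}$ to be the closure of the compactly supported smooth tensors, although the proof is the same for the full H\"older spaces. Note that $C^{m,\alpha}_{-\beta}\subset W^{m,p}_{-q}$ if $\beta>q$.

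\begin{definition}\label{definition:AF}
Let $p>n$, $\frac{n-2}2<q<n-2$, $q_0>0$, and $0<\alpha<1$. Let $M$ be connected, without boundary, and diffeomorphic outside a compact set to the complement of a ball in $\R^n$. Let $g_{\mathbb E}$ be a smooth metric that is Euclidean in this chart. Then $(M,g,k)$ is \emph{asymptotically flat of type $(p,q,q_0,\alpha)$}, with \emph{fall-off rate} $q$, if
\[
(g-g_{\mathbb E},\pi)\in\big(C^{2,\alpha}_{-q}\times C^{1,\alpha}_{-1-q}\big)\cap\big(W^{2,p}_{-q}\times W^{1,p}_{-1-q}\big)
\quad\text{and}\quad \mu,J\in C^{0,\alpha}_{-n-q_0}.
\]
With $c_n=(n-1)|S^{n-1}|$, the ADM energy and momentum are the Euclidean flux integrals
\[
E=\frac1{2c_n}\lim_{\rho\to\infty}\int_{|x|=\rho}(g_{ij,i}-g_{ii,j})\nu^j,\qquad
P_i=\frac1{c_n}\lim_{\rho\to\infty}\int_{|x|=\rho}\pi_{ij}\nu^j.
\]
\end{definition}

We will use the standard fact that $\Delta_g:C^{2,\alpha}_{-\beta}\to C^{0,\alpha}_{-2-\beta}$ is an isomorphism for $0<\beta<n-2$, on $(M,g)$ and in particular on Euclidean space \cite[Section 9]{LP}.

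Let $r$ be a smooth positive function on $M$ that equals $|x|$ near infinity. Let $\chi_\lambda=\chi(r/\lambda)$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac12]$, and equals $1$ on $[1,\infty)$.

\emph{From now on $(M,g,k)$ satisfies the hypotheses of Theorem~\ref{theorem:main}, including $E=|P|$.} After rotating the chart we may assume that
\begin{equation}\label{equation:null}
E+P_n=0.
\end{equation}
The assumption $q>n-3$ is not used before Section~\ref{section:main}.

\section{Dominant energy condition}\label{section:DEC}

For a pair $y=(a,b)$ consisting of a function and a $1$-form, we write $y\succeq0$ if $a\ge|b|$, and $y\succ0$ if $a>|b|$. Fix $\beta\in(q,n-2)$. Let $\Y$ be the space of pairs in $C^{0,\alpha}_{-2-\beta}$, and let $\V$ be the space of triples
\[
v=(S,w,s)\in C^{2,\alpha}_{-\beta}\times C^{1,\alpha}_{-1-\beta}\times C^{0,\alpha}_{-\beta},
\]
where $S,w$ are symmetric $2$-tensors and $s$ is a function. For small $v$, put $A=\mathrm{Id}+S$ and
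\[
g_v=g(A\,\cdot,A\,\cdot),\qquad \pi_v=(\pi+w)(A\,\cdot,A\,\cdot).
\]
Let $\mu_v$ and the $1$-form $J_v$ be the densities of these data, and define
\[
\Psi(v)=(1+s)\big(\mu_v,\,J_v\circ A^{-1}\big)-(\mu,J).
\]
Since $|J_v\circ A^{-1}|_g=|J_v|_{g_v}$, \emph{the data $(g_v,\pi_v)$ satisfy the dominant energy condition whenever $\Psi(v)\succeq0$.}

The linearization $L$ of $\Psi$ at $0$ is $Lv=(a,b)$, where
\begin{equation}\label{equation:L}
\begin{split}
a&=\Div\Div S-\Delta\tr S-\langle\Ric,S\rangle-\langle k,w\rangle+s\mu,\\
b_i&=\big(\Div(w+[S,k])+\pi\nabla\tr S-SJ+sJ\big)_i-\langle\pi,\nabla_iS\rangle.
\end{split}
\end{equation}
Indeed, $g_v$ has first variation $2S$, and the $g_v$-norm and $g_v$-trace of $\pi_v$ are the $g$-norm and $g$-trace of $\pi+w$. This gives $a$. For $b$, note that $(J_v)_i$ is the $g_v$-divergence $\nabla_j\Pi^j{}_i$ of $\Pi=A^{-1}(\pi+w)A$. The first variation of $\Pi$ is $w+[k,S]$, and that of $\Gamma^l_{ij}$ is $\nabla_iS^l_j+\nabla_jS^l_i-\nabla^lS_{ij}$. As a special case of \eqref{equation:L}, using $\langle k,\pi\rangle=R_g-2\mu$, we have
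\begin{equation}\label{equation:conformal}
L(\phi g,-\phi\pi,2\phi)=(n-1)(-\Delta\phi,\,k\nabla\phi).
\end{equation}

In coordinates, every term of $\Psi$ has weight two, if each derivative and each factor of $\pi$ or $w$ counts as one. Hence $\Psi$ is a smooth map from a neighborhood of $0\in\V$ to $\Y$, and $Q=\Psi-L$ is a smooth map into $C^{0,\alpha}_{-2-2\beta}$ that vanishes to second order at $0$. Likewise, near infinity $L$ differs from the Euclidean operator
\[
L_0v=(S_{ij,ij}-S_{ii,jj},\ w_{ij,j})
\]
by a bounded operator into $C^{0,\alpha}_{-2-q-\beta}$. Both $r^{-2-2\beta}$ and $r^{-2-q-\beta}$ are integrable.

\begin{lemma}\label{lemma:inverse}
There are a radius $r_0$ and a bounded linear map $T:\Y\to\V$ such that $LTy=y$ on $\{r\ge r_0\}$ for all $y\in\Y$.
\end{lemma}
\begin{proof}
On $\R^n$, the operator $L_0$ sends $(\phi\delta_{ij},\,Y_{i,j}+Y_{j,i}-Y_{l,l}\delta_{ij},\,0)$ to $((1-n)\Delta\phi,\Delta Y)$, so it has a bounded right inverse. The operator $L_0+\chi_{r_0}(L-L_0)$ on $\R^n$ differs from $L_0$ by $O(r_0^{-q})$ in norm. For large $r_0$ it therefore has a bounded right inverse $T'$ too. Set $Ty=\chi_{r_0}T'(\chi_{r_0}y)$.
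\end{proof}

Write $M_0=\{r\le r_0\}$. If $Lv=(a,b)$ is integrable, the divergence theorem applied to $L_0v$ gives
\begin{equation}\label{equation:ell}
\ell(v):=\lim_{\rho\to\infty}\int_{|x|=\rho}(S_{ij,i}-S_{ii,j}+w_{nj})\nu^j=\int_{r>r_0}(a+b_n)\,dx+O(\|v\|).
\end{equation}
We call $v\in\V$ \emph{admissible} if $Lv$ has compact support.

\begin{lemma}\label{lemma:strict}
For each compact $K\subset M$ there is an admissible $v$ with $Lv\succeq0$ on $M$ and $Lv\succ0$ on $K$.
\end{lemma}
\begin{proof}
Solve $-\Delta u=r^{-n}$ with $u\in C^{2,\alpha}_{-\beta}$, and let $\phi=1-e^{-cu}$ for a constant $c>0$. Then
\[
-\Delta\phi-|k\nabla\phi|\ge ce^{-cu}\left(r^{-n}+c|\nabla u|^2-|k||\nabla u|\right).
\]
The right side is positive outside a compact set independent of $c$, because $|k||\nabla u|=O(r^{-2-q-\beta})$. It is positive on that set as well once $4c>r^n|k|^2$ there. By \eqref{equation:conformal}, $v_0=(\phi g,-\phi\pi,2\phi)$ then satisfies $y_0:=Lv_0\succ0$ on $M$.

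Let $v=v_0-T(\chi_\lambda y_0)$. On $\{r\ge r_0\}$ we have $Lv=(1-\chi_\lambda)y_0$. Since $y_0$ falls off faster than $r^{-2-\beta}$ in $C^{0,\alpha}$, we have $\|\chi_\lambda y_0\|\to0$ as $\lambda\to\infty$, and so $Lv\to y_0$ uniformly on $M_0$. Any large $\lambda$ will do.
\end{proof}

The next statement is the only place where the positive mass inequality is used.

\begin{proposition}\label{proposition:linear}
If $v$ is admissible and $Lv\succeq0$, then $\ell(v)\ge0$.
\end{proposition}
\begin{proof}
By adding an arbitrarily small multiple of a variation from Lemma~\ref{lemma:strict}, we may assume that $Lv\succ0$ on $M_0$. For small $t>0$, the implicit function theorem gives $z_t\in\Y$ with
\[
z_t=-Q(tv+Tz_t),\qquad \|z_t\|=O(t^2).
\]
Put $v_t=tv+Tz_t$. Then $\Psi(v_t)=tLv+LTz_t-z_t$. This equals $tLv$ outside $M_0$, and $tLv+O(t^2)$ on $M_0$. So for small $t$, the pair $\Psi(v_t)$ is compactly supported and $\Psi(v_t)\succeq0$.

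Thus $(g_{v_t},\pi_{v_t})$ satisfies the dominant energy condition. It has type $(p,q,q_0,\alpha)$, because $\beta>q$ and because near infinity its densities are $(1+s)^{-1}(\mu,J\circ A)$, with $s$ and $A$ those of $v_t$. It converges to $(g,\pi)$ in $C^{2,\alpha}_{-q}\times C^{1,\alpha}_{-1-q}$ as $t\to0$. By hypothesis, its value of $E+P_n$ is nonnegative. Products of two decaying terms do not contribute to the ADM integrals, so by \eqref{equation:null} this value is $\ell(v_t)/c_n$. Finally, outside $M_0$ we have $LTz_t=-Q(v_t)$, which is $O(t^2)$ in $L^1$. Hence \eqref{equation:ell} gives
\[
0\le\ell(v_t)=t\,\ell(v)+O(t^2).\qedhere
\]
\end{proof}

\section{A causal lapse-shift pair}\label{section:multiplier}

Given a function $f$ and a vector field $X$, define
\[
Z=\nabla f+kX,\qquad B_{ij}=\tfrac12(\nabla_iX_j-\nabla_jX_i).
\]

\begin{theorem}\label{theorem:multiplier}
There is a $C^2$ pair $(f,X)$ on $M$ with $f\ge|X|$ such that
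\begin{gather}
f\mu+\langle J,X\rangle=0,\label{equation:slack}\\
\nabla_iX_j=B_{ij}-fk_{ij},\label{equation:X}\\
\Div Z=0,\label{equation:Gauss}\\
\nabla^2f+\nabla_Xk+[B,k]=f\Ric+f(\tr k)k+X\odot J.\label{equation:f}
\end{gather}
Moreover, $(f,X)=(1,\partial_n)+O(r^{-q})$ and $\partial(f,X)=O(r^{-1-q})$.
\end{theorem}
\begin{proof}
\emph{Existence.} For compactly supported $y\in\Y$, let
\[
m(y)=\inf\{\ell(v): v\text{ is admissible and }Lv-y\succeq0\}.
\]
By Lemma~\ref{lemma:strict} this set is nonempty, and there is also an admissible $v'$ with $Lv'+y\succeq0$. Proposition~\ref{proposition:linear}, applied to $v+v'$, gives $m(y)\ge-\ell(v')$. So $m$ is finite, and it is clearly sublinear. By the Hahn--Banach theorem there is a linear functional $\Lambda\le m$. Since $m(\pm Lv)\le\pm\ell(v)$, and $m(-y)\le0$ for $y\succeq0$, we have
\begin{equation}\label{equation:Lambda}
\Lambda(Lv)=\ell(v)\ \text{ for admissible }v,\qquad \Lambda(y)\ge0\ \text{ for }y\succeq0.
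\end{equation}
If $|a|+|b|\le1$ and $\eta\ge0$ is a cutoff equal to $1$ on the support of $(a,b)$, then $(\eta,0)\pm(a,b)\succeq0$, so $|\Lambda(a,b)|\le\Lambda(\eta,0)$. Therefore $\Lambda$ is a Radon measure. We write it as
\[
\Lambda(a,b)=\int_M\big(fa+\langle X,b\rangle\big)\,d\mu_g,
\]
where for the moment $\xi=(f,X)$ is a distribution of order zero.

\emph{The equations.} By \eqref{equation:Lambda}, $\Lambda(Lv)=0$ for all compactly supported $v$. We integrate by parts in \eqref{equation:L}, which is legitimate for distributions of order zero since $g\in C^2$ and $k\in C^1$. Varying $s$ gives \eqref{equation:slack}, varying $w$ gives \eqref{equation:X}, and the variations \eqref{equation:conformal} give \eqref{equation:Gauss}. Varying $S$ gives
\[
\nabla^2f-(\Delta f)g-f\Ric+[B,k]-\Div(\pi X)g+\nabla_X\pi+(\Div X)\pi-X\odot J=0.
\]
Substitute $\pi=k-(\tr k)g$. The multiples of $g$ add up to $-(\Div Z)g=0$. Since $\Div X=-f\tr k$, what remains is \eqref{equation:f}.

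\emph{Regularity.} In coordinates, \eqref{equation:X} says that $\frac12(X_{i,j}+X_{j,i})$ equals $e_{ij}:=\Gamma^l_{ij}X_l-fk_{ij}$. Hence $X_{l,ij}=e_{jl,i}+e_{il,j}-e_{ij,l}$. Together with \eqref{equation:f}, this is a system
\begin{equation}\label{equation:Hessian}
\xi_{,ij}=(F^l_{ij}\xi)_{,l}+F_{ij}\xi,\qquad F^l_{ij}\in C^{1,\alpha}_{-1-q},\quad F_{ij}\in C^{0,\alpha}_{-2-q}.
\end{equation}
Lemma~\ref{lemma:regularity}, applied to its Euclidean trace, shows that $\xi\in C^2$. Now \eqref{equation:Lambda} gives $f\ge|X|$.

\emph{Asymptotics.} Let $y=(a,b)$ be compactly supported in $\{r>r_0\}$. Then $Ty$ is admissible, and $LTy-y$ is supported in $M_0$ and has size $O(\|y\|)$. By \eqref{equation:Lambda} and \eqref{equation:ell},
\[
\Lambda(y)=\ell(Ty)+O(\|y\|)=\int(a+b_n)\,dx+O(\|y\|).
\]
Fix $\psi\in C_c^\infty(\R^n\setminus\{0\})$ with $\psi\ge0$, $\int\psi=1$, and $\psi>0$ on $\{\frac12\le|x|\le2\}$. Take $y=\lambda^{-n}\psi(x/\lambda)y_1$ with $y_1$ constant. Since $\|y\|=O(\lambda^{2+\beta-n})\to0$, the averages of $\xi$ with weight $\lambda^{-n}\psi(x/\lambda)$ converge to $(1,\partial_n)$ as $\lambda\to\infty$. Because $|X|\le f$, the averages of $|\xi|$ are bounded. Lemma~\ref{lemma:regularity}, rescaled to balls of radius comparable to $r$, gives $|\xi|+r|\partial\xi|\le C$. Then \eqref{equation:Hessian} gives $\partial^2\xi=O(r^{-2-q})$. Integrating from infinity, we find $\partial\xi=O(r^{-1-q})$, and then $\xi=\xi_\infty+O(r^{-q})$ for a constant $\xi_\infty$. The averages show that $\xi_\infty=(1,\partial_n)$.
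\end{proof}

Equation \eqref{equation:slack} has two algebraic consequences:
\begin{equation}\label{equation:dust}
fJ+\mu X=0,\qquad (X\odot J)X=f^2J.
\end{equation}
The first, which is the null-vector equation of \cite{HL3}, holds because
\[
|fJ+\mu X|^2=f^2|J|^2-2f^2\mu^2+\mu^2|X|^2\le0.
\]
It gives $\langle J,X\rangle X=-f\mu X=f^2J$. At points where $J\ne0$ we have $\mu>0$ and $f\mu\le|J||X|\le\mu|X|$, so $|X|=f$. Thus $|X|^2J=f^2J$ everywhere, and the second identity follows.

\section{Main argument}\label{section:main}

Let $(f,X)$ be given by Theorem~\ref{theorem:multiplier}, and define
\[
N=f^2-|X|^2\ge0,\qquad H=fB-Z\wedge X,\qquad W=NZ+HX.
\]
For orientation, if $(f,X)$ is viewed as a spacetime Killing field, then $Z$ and $B$ are the electric and magnetic parts of its covariant derivative, and $\Div W$ is a multiple of the associated Maxwell energy density. We will not need this interpretation.

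\begin{lemma}\label{lemma:identity}
We have $\Div W\ge0$ on $M$, and
\begin{equation}\label{equation:squares}
f\Div W=|H|^2+2N|Z|^2+2\langle Z,X\rangle^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{equation:X}, we have $\nabla_YX=-BY-fkY$ for every vector $Y$, and $\Div X=-f\tr k$. Taking the divergence of \eqref{equation:X} and commuting derivatives gives
\begin{equation}\label{equation:divB}
\Div B=\Ric X+fJ+\pi\nabla f.
\end{equation}
Using \eqref{equation:f} and \eqref{equation:dust} in the second line and \eqref{equation:divB} in the third,
\begin{align*}
\nabla_XZ&=(\nabla^2f+\nabla_Xk)X-kBX-fk^2X\\
&=-BkX+f(\Ric X+fJ)-f\pi kX\\
&=\Div(fB)-BZ-f\pi Z.
\end{align*}
On the other hand, since $\Div Z=0$,
\[
\Div(Z\wedge X)=\nabla_XZ+(\Div X)Z-\nabla_ZX=\nabla_XZ+BZ+f\pi Z.
\]
Hence $\Div H=0$. As $H$ is skew, $\Div(HX)=\langle H,B\rangle=f|B|^2-2\langle Z,BX\rangle$. Also $\nabla N=2fZ-2BX$, so $\Div(NZ)=2f|Z|^2-2\langle Z,BX\rangle$. Adding,
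\[
\Div W=f|B|^2+2f|Z|^2-4\langle Z,BX\rangle.
\]
Now \eqref{equation:squares} follows from $|H|^2=f^2|B|^2-4f\langle Z,BX\rangle+2|Z|^2|X|^2-2\langle Z,X\rangle^2$. It shows that $\Div W\ge0$ where $f>0$. Where $f=0$ we have $X=0$, and so $\Div W=0$.
\end{proof}

Write $x=(x',x_n)$. Since $q>n-3$ and $2q>n-2$, we can fix $\theta$ with
\[
\max\{0,1-q\}<\theta<q-(n-3).
\]
Consider the cylinders $C_\rho=\{|x'|\le\rho,\ |x_n|\le\rho^\theta\}$, which exhaust $\R^n$. We call the two faces $\{|x_n|=\rho^\theta\}$ the \emph{lids} of $C_\rho$.

\begin{lemma}\label{lemma:flux}
Let $V$ be a continuous vector field near infinity with $V=O(r^{-1-q})$. Suppose that $|V^n|\le Cr^{-1-2q}$ on the lids of $C_\rho$ for all large $\rho$, with $C$ independent of $\rho$. Then the Euclidean flux of $V$ through $\partial C_\rho$ tends to zero as $\rho\to\infty$.
\end{lemma}
\begin{proof}
The side of $C_\rho$ contributes $O(\rho^{n-2+\theta}\rho^{-1-q})$. The lids contribute at most a constant times $\int_{\R^{n-1}}(|x'|+\rho^\theta)^{-1-2q}\,dx'=O(\rho^{\theta(n-2-2q)})$. Both exponents are negative.
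\end{proof}

\begin{proposition}\label{proposition:parallel}
We have $Z=0$ and $B=0$ on an open set that contains the lids of $C_\rho$ for all large $\rho$.
\end{proposition}
\begin{proof}
By the asymptotics of $(f,X)$, we have $W=O(r^{-1-q})$ and $N=O(r^{-q})$. Since $H$ is skew, $\langle W,X\rangle=N\langle Z,X\rangle=O(r^{-1-2q})$, and therefore $W^n=O(r^{-1-2q})$. Lemma~\ref{lemma:flux}, applied to $\sqrt{\det g}\,W$, gives $\int_M\Div W\,d\mu_g=0$. By Lemma~\ref{lemma:identity},
\begin{equation}\label{equation:twist}
fB=Z\wedge X,\qquad \langle Z,X\rangle=0.
\end{equation}

Choose $r_1$ so large that on $\{r\ge r_1\}$ we have $f>0$ and $X\neq0$, and the hyperplanes $X^\perp$ have slope at most $\frac12$ as graphs over $\R^{n-1}$. In this region \eqref{equation:twist} says that $dX=\zeta\wedge X$, where $\zeta=2Z/f$. Thus $X^\perp$ is integrable. Differentiating gives $d\zeta\wedge X=0$, so $\zeta$ restricts to a closed form on each leaf.

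For $|t|\ge2r_1$, lift the rays from the origin of $\R^{n-1}$ to curves tangent to $X^\perp$ that start at $(0,t)$. Along these curves $|x_n-t|\le\frac12|x'|$, so $|x|\ge\frac23|t|>r_1$, and the lifts exist for all time. By the Frobenius theorem they sweep out a leaf $\Sigma_t$, which is the graph of a function $u_t$ on all of $\R^{n-1}$.

We claim that $Z=0$ on $\Sigma=\Sigma_t$. Write $\zeta|_\Sigma=d\varphi$. Since $\zeta=O(r^{-1-q})$ and $n-1\ge2$, the function $\varphi$ has a finite limit at infinity. By \eqref{equation:twist}, $Z$ is orthogonal to the unit normal $e=X/|X|$ of the leaves, so $Z=\frac12f\nabla^\Sigma\varphi$ on $\Sigma$ and
\[
0=\Div Z=\Div_\Sigma Z-\langle Z,\nabla_ee\rangle
=\tfrac12f\left(\Delta_\Sigma\varphi+\langle f^{-1}\nabla f-\nabla_ee,\nabla^\Sigma\varphi\rangle\right).
\]
By the strong maximum principle $\varphi$ is constant. This proves the claim, and then $B=0$ on $\Sigma$ by \eqref{equation:twist}.

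For fixed $x'$, the height $u_t(x')$ is continuous in $t$ and tends to $\pm\infty$ as $t\to\pm\infty$. So the leaves $\Sigma_t$ cover the open set of points above $\Sigma_{2r_1}$ or below $\Sigma_{-2r_1}$. These two graphs have slope $O(|x'|^{-q})$, so $u_{\pm2r_1}=o(|x'|^\theta)$ by the choice of $\theta$. Hence the open set contains the lids of $C_\rho$ for all large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $G=\Ric-\frac12R_g\,g$. On the open set of Proposition~\ref{proposition:parallel}, equation \eqref{equation:divB} gives $\Ric X=-fJ-\pi\nabla f$. Since $R_g=2\mu+O(r^{-2-2q})$, it follows from \eqref{equation:dust} that on this set
\begin{equation}\label{equation:GX}
GX=-(fJ+\mu X)+O(r^{-2-2q})=O(r^{-2-2q}).
\end{equation}

Let $h$ be a $C^2$ symmetric tensor on $\R^n$ with $h_{ij}=g_{ij}-\delta_{ij}$ near infinity, and let $G'$ be the linearized Einstein tensor of the Euclidean metric in the direction $h$. Then $G'=G+O(r^{-2-2q})$ near infinity. In particular the trace
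\[
G'_{ii}=-\tfrac{n-2}2(h_{ij,ij}-h_{ii,jj})=-(n-2)\mu+O(r^{-2-2q})
\]
is integrable. The linearized Bianchi identity $G'_{ij,j}=0$ gives
\[
\int_{\partial C_\rho}G'_{ij}x^i\nu^j=\int_{C_\rho}G'_{ii}\,dx
\]
for smooth $h$, and hence for $h\in C^2$ by approximation. As $\rho\to\infty$, the right side tends to $\int_{\R^n}G'_{ii}\,dx=-(n-2)c_nE$.

The vector field $V^j=G'_{ij}x^i$ is $O(r^{-1-q})$. On the lids, \eqref{equation:GX} and $X=\partial_n+O(r^{-q})$ give $V^n=O(r^{-1-2q})$. By Lemma~\ref{lemma:flux} the left side tends to zero. Therefore $E=0$, and so $P=0$.
\end{proof}

\begin{remark}
The proof is unchanged if the condition $\mu,J\in C^{0,\alpha}_{-n-q_0}$ in Definition~\ref{definition:AF} is replaced by $\mu,J\in L^1$, both for $(g,k)$ and for the nearby data. In that class the threshold $n-3$ cannot be lowered: for each $q\in(\frac{n-2}2,n-3)$ and small $\alpha$, there are data on $\R^n$ with the dominant energy condition and $E=|P|\ne0$ \cite{HZ2}.
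\end{remark}

\begin{remark}
The proof also applies when $M$ has finitely many asymptotically flat ends, one of which has $E=|P|$. One constructs $T$ on every end and defines $\ell$ using the chosen end. Then $(f,X)=O(r^{-q})$ in the other ends, so $W=O(r^{-1-3q})$ has no flux there.
\end{remark}

\appendix
\section{Elliptic regularity}

\begin{lemma}\label{lemma:regularity}
Let $\xi$ be a finite vector-valued measure on the ball $D_2\subset\R^n$ of radius $2$. Suppose that $\xi_{,ii}=(F^l\xi)_{,l}+F\xi$ weakly, with matrices $F^l\in C^{1,\alpha}(D_2)$ and $F\in C^{0,\alpha}(D_2)$. Then $\|\xi\|_{C^{2,\alpha}(D_1)}\le C|\xi|(D_2)$, where $C$ depends only on $n$, $\alpha$, and bounds for the coefficients in these spaces.
\end{lemma}
\begin{proof}
Let $\Phi$ be the fundamental solution of the Euclidean Laplacian, and let $\eta$ be a cutoff. Then
\[
\xi-\Phi_{,l}*(\eta F^l\xi)-\Phi*(\eta F\xi)
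\]
is harmonic where $\eta=1$. We use this finitely many times on shrinking balls. The kernels $\Phi$ and $\Phi_{,l}$ are locally in $L^\sigma$ for all $1\le\sigma<\frac n{n-1}$. By Young's inequality, the first use gives $\xi\in L^\sigma$ for such $\sigma$, and each further use lowers $1/\sigma$ by any amount less than $1/n$, until $\xi$ is bounded. Three more uses, with the H\"older estimates for the Newtonian potential \cite[Chapter 4]{GT}, give $\xi\in C^{0,\alpha}$, then $C^{1,\alpha}$, then $C^{2,\alpha}$. At each step the new norm is bounded by a constant times the previous one.
\end{proof}

\end{document}
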